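\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\s{{\mathfrak s}}
\newcommand\sel{{\mathfrak{sl}}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\spl{{\mathfrak{sp}}}
\newcommand\oo{{\mathfrak o}}
\newcommand\E{{\mathcal E}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}

\begin{document}

\title[Uniserial representations of $\s\ltimes\h_n$]{Classification of faithful
uniserial representations of semisimple extensions of Heisenberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the faithful uniserial modules of $\s\ltimes\h_n$ for every semisimple
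Lie algebra $\s$ that acts on the Heisenberg algebra $\h_n$, modulo its center,
irreducibly and with one dimensional weight spaces. With no condition on the weight
spaces, we classify those of length 3 up to finitely many triples of highest weights
for each simple ideal of $\s$.
\end{abstract}

\maketitle

\section{Introduction}

Lie algebras and modules are finite dimensional and complex; for other fields see
Remark \ref{rem.field}. A module is \emph{uniserial} if it has only one composition
series. This is then its socle series, and the successive quotients are its
\emph{socle factors}.

Cagliero and Szechtman \cite{CS} determined the uniserial modules of
$\sel(2)\ltimes V(m)$. With Guti\'errez Frez \cite{CGS}, they did the same for
$\sel(2)\ltimes\h_n$, where $\h_n\simeq V(2n-1)\oplus V(0)$ is the Heisenberg algebra.
The faithful ones have length 3. They form a few standard families, except for one
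module with socle factors $V(4),V(3),V(4)$, which comes from a zero of the $6j$-symbol.
Tensor products of the standard modules are studied in \cite{CGR}. For Levi factors of
higher rank, the closest work known to us is the example for $\spl(2n)\ltimes\h_n$ in
\cite{CS} and Casati's study \cite{Ca} of cyclic modules of $\sel(n+1)\ltimes\C^{n+1}$.
The authors of \cite{CGS} point out that other Levi factors may be very hard to treat.

Here we replace $\sel(2)$ by any semisimple Lie algebra $\s=\bigoplus_i\s_i$, with
$\s_i$ simple. Let $U=\bigotimes_iU_i$ be a faithful irreducible $\s$-module with an
invariant symplectic form $\langle\,,\rangle$, and put
\[
\h_n=U\oplus\C z,\qquad [u,v]=\langle u,v\rangle z,\qquad \g=\s\ltimes\h_n .
\]
Each $U_i$ is a non-trivial self-dual $\s_i$-module. We write $V(\lambda)$ for the
irreducible module of highest weight $\lambda$ and number the fundamental weights
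$\omega_j$ as Bourbaki does. If $U_i=V(\mu)$, and $V(\lambda)$, $V(\nu)$ are
$\s_i$-modules with $\lambda\ne0$, consider the sequence of $\s$-modules
\begin{equation}\label{eq.seq}
V(\lambda),\qquad V(\nu)\otimes\bigotimes_{j\ne i}U_j,\qquad V(\lambda).
\end{equation}
A module is \emph{weight multiplicity free} if its weight spaces are one dimensional.

\begin{theorem}\label{thm.main}
Let $U$ be weight multiplicity free. Then every faithful uniserial $\g$-module has
length 3 and is determined up to isomorphism by its socle factors. The sequences that
occur are $\C,U,\C$ and those sequences \eqref{eq.seq} that, up to an automorphism of
the Dynkin diagram of $\s_i$, are listed below. In the rows for $\so(N)$ we take
$N\not\equiv2\bmod4$ and $r=\lfloor N/2\rfloor$.

\smallskip\noindent
{\rm(A) Regular modules.} Here $k\ge1$, and $V(\nu)$ is either of the two constituents
of $V(\mu)\otimes V(\lambda)$.
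\[
\begin{array}{l|l|l}
\s_i&\mu&\lambda\\ \hline
\sel(2)&m&a,\ \text{where }\min(m,a)=1\\
\sel(2r),\ r\ge3&\omega_r&k\omega_1\\
\so(N),\ N\ge7&\omega_r&k\omega_1\\
\so(2r+1),\ r\ge2&\omega_1&\omega_r\\
\so(2r),\ r\ge3&\omega_1&k\omega_r\\
\spl(2r),\ r\ge2&\omega_1&k\omega_r\\
\spl(6)&\omega_3&\omega_1
\end{array}
\]
{\rm(B) Exceptional modules.}
\[
\begin{array}{r|l|l|l|l}
&\s_i&\mu&\lambda&\nu\\ \hline
1&\sel(2)&3&4&3\\
2&\sel(2)&4&3&3\\
3&\sel(2r),\ r\ge3&\omega_r&(2r-2)\omega_3&\omega_1+(2r-3)\omega_3+\omega_{r+2}\\
4&\so(N),\ N\ge9&\omega_r&(N-8)\omega_3&\omega_1+(N-9)\omega_3+\omega_r\\
5&\so(12)&\omega_6&6\omega_6&\omega_2+5\omega_6\\
6&\so(16)&\omega_8&6\omega_5&\omega_2+5\omega_5+\omega_7\\
7&\so(16)&\omega_8&10\omega_7&\omega_3+9\omega_7\\
8&\spl(6)&\omega_3&3\omega_3&2\omega_1+2\omega_3\\
9&E_7&\omega_7&6\omega_2&5\omega_2+\omega_6\\
10&E_7&\omega_7&4\omega_5&\omega_2+3\omega_5+\omega_7\\
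11&E_7&\omega_7&10\omega_7&\omega_1+9\omega_7
\end{array}
\]
\end{theorem}

\begin{remark}
The hypothesis always holds for $\s=\sel(2)$, and this case is the main theorem of
\cite{CGS}. It also holds for the Jacobi algebras $\spl(2n)\ltimes\h_n$, for the
extended conformal Galilei algebras with $\s=\sel(2)\oplus\so(d)$, $d\ge3$, and for the
derived algebra of the Heisenberg parabolic subalgebra of each simple Lie algebra not of
type $A$. For example, $E_7\ltimes\h_{28}\subset E_8$ has exactly four faithful
uniserial modules.
\end{remark}

For a simple Lie algebra, let long roots have square length 2, let $h$ be the dual
Coxeter number, and put $C(\gamma)=(\gamma,\gamma+2\rho)$. Our second theorem makes no
assumption on the weights of $U$.

\begin{theorem}\label{thm.general}
\begin{enumerate}
\item A faithful uniserial $\g$-module has odd length, and its first and last socle
factors are isomorphic. Its length is 3 if its socle is the trivial module, or if some
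$U_i$ is symplectic and weight multiplicity free.
\item In length 3 the socle factors are $\C,U,\C$ or of the form \eqref{eq.seq}, with
$V(\nu)\subset V(\mu)\otimes V(\lambda)$. Exactly one such module has the factors
$\C,U,\C$. The same holds for \eqref{eq.seq} if $V(\mu)\otimes V(\lambda)$ has two
constituents. All other sequences that occur satisfy
\begin{equation}\label{eq.bound}
C(\mu)\,C(\lambda)\le\tfrac32(h+2)(h+3)\dim\s_i ,
\end{equation}
which leaves finitely many triples $(\mu,\lambda,\nu)$ for each simple Lie algebra.
\end{enumerate}
\end{theorem}

Rows 1 and 2 of (B) give equality in \eqref{eq.bound}. For general $U$ we fall short of
a full classification in two ways. We do not exclude odd lengths $\ge5$ outside the
cases named in (1), and we do not list the finitely many triples in (2). The socle
factors no longer determine the module in general (Remark \ref{rem.okubo}).

Both theorems follow from Propositions \ref{prop.T}, \ref{prop.simple} and
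\ref{prop.exc} and Theorems \ref{thm.list}, \ref{thm.exist} and \ref{thm.long}.

The method is as follows. A module of length 3 is encoded by one operator $T$ on a
tensor product. Casimir elements give a linear equation for $T$, which takes the place
of the three-term recurrence for $6j$-symbols used in \cite{CGS}. Compressing $T$ to a
highest weight vector gives a function on the weights of $U_i$. In all rows of (B) but
the second, this function is the indicator of a half space. Thus one construction
produces the isolated module of \cite{CGS}, two infinite families and seven further
examples.

\begin{remark}\label{rem.field}
The theorems hold for split $\s$ over any field of characteristic zero. Indeed, a module
is defined over a subfield that embeds in $\C$, the criterion of \S\ref{sec.rec} and
Proposition \ref{prop.T} are valid over any such field, and the operators used for
existence are rational multiples of rational projections.
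\end{remark}

\section{Preliminaries}

\subsection{Recognizing uniserial modules}\label{sec.rec}
Let $V=V_0\supset\dots\supset V_\ell\supset V_{\ell+1}=0$ be a composition series of a
$\g$-module, and write $V_i=A_i\oplus V_{i+1}$ as $\s$-modules. The ideal
$\h_n=[\g,\h_n]$ kills irreducible modules, so $\h_nV_i\subset V_{i+1}$ and
$zV_i\subset V_{i+2}$. Each $u\in U$ induces maps $X_i(u):A_{i-1}\to A_i$, and
$X_i:U\otimes A_{i-1}\to A_i$ is an $\s$-homomorphism. By \cite[Theorem 2.4]{CS}, $V$ is
uniserial if and only if no $X_i$ is zero. All non-zero ideals of $\g$ contain $z$, so
$V$ is faithful if and only if $zV\ne0$.

A self-dual module $V(\mu)$ is symplectic if and only if $\mu(2\rho^\vee)$ is odd. In
that case no sum of an odd number of its weights lies in the root lattice.

\subsection{Tensor products}\label{sec.tensor}
Let $U=V(\mu)$ be any self-dual irreducible module. Let $A=V(\lambda)$, with highest
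weight vector $v_\lambda$ and corresponding coordinate function $v_\lambda^*$. We use
the following facts; the first two are from \cite{PRV}.
\begin{itemize}
\item[(P1)] The multiplicity of $V(\lambda+\gamma)$ in $U\otimes A$ is the dimension of
the subspace of $U_\gamma$ killed by $e_\alpha^{\lambda(\alpha^\vee)+1}$ for all simple
roots $\alpha$.
\item[(P2)] In the dominance order, the highest weights of the constituents of
$U\otimes A$ have a greatest element $\lambda+\mu$ and a least element. Each of these
occurs once.
\item[(P3)] $U\otimes v_\lambda$ generates $U\otimes A$ and is stable under the Borel
subalgebra. So its image under a non-zero homomorphism contains a highest weight vector.
\end{itemize}
If $\nu\ne\lambda$ are dominant and $(\nu-\lambda,\omega_j)\ge0$ for all $j$, then
$C(\nu)>C(\lambda)$.

Fix a simple ideal with orthonormal basis $x_a$; the symbols $C$, $h$ and $\rho$ refer
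to this ideal. Choose root vectors with $(e_\alpha,f_\alpha)=1$, and let $H_\lambda$ act
on $U_\gamma$ by $(\lambda,\gamma)$. The sum $\sum_{\alpha>0}f_\alpha e_\alpha$ acts on
$U_\gamma$ by $\frac12(C(\mu)-C(\gamma))$. The operator $\Omega=\sum x_a\otimes x_a$ is
central in $\E=\End_\s(U\otimes A)$. It acts on $V(\lambda+\gamma)$ by
\begin{equation}\label{eq.theta}
\theta(\lambda,\gamma)=\tfrac12\big(C(\lambda+\gamma)-C(\lambda)-C(\mu)\big)
=(\lambda,\gamma)+\tfrac12\big(C(\gamma)-C(\mu)\big).
\end{equation}

On $\End U$, let $a\mapsto a'$ be the adjoint for the invariant bilinear form, and let
$\Delta=\sum(\ad x_a)^2$. Both act on $\End U\otimes\End A$ through the first factor.
They commute, preserve $\E$, and are symmetric for the trace form. We have
$\Omega'=-\Omega$ and $\Delta\Omega=2h\Omega$.

\subsection{Symbols}\label{sec.symbol}
Let $\s$ be simple. The \emph{symbol} of $S\in\E$ is the weight preserving operator
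\[
\sigma_S\in\End U,\qquad \sigma_S(u)=(1\otimes v_\lambda^*)S(u\otimes v_\lambda).
\]
Taking symbols commutes with $'$ and with $\Delta$, and $\sigma_\Omega=H_\lambda$. It is
injective by (P3), since $1\otimes v_\lambda^*$ kills no highest weight vector. From
$v_\lambda^*f_\alpha=0$ and $[1\otimes e_\alpha,S]=-[e_\alpha\otimes1,S]$ we get
\begin{equation}\label{eq.L}
\sigma_{\Omega S}=L_\lambda\sigma_S,\qquad\text{where}\quad
L_\lambda\sigma=H_\lambda\sigma-\sum_{\alpha>0}f_\alpha[e_\alpha,\sigma].
\end{equation}
If $\sigma$ vanishes on all weights greater than $\gamma$, then
$L_\lambda\sigma=\theta(\lambda,\gamma)\sigma$ on $U_\gamma$.

Write $2\mu=\sum m_j\alpha_j$. The coefficient of the simple root $\alpha_j$ in the
weights of $U$ takes the values $m_j/2,m_j/2-1,\dots,-m_j/2$. Let $\chi_j$ be the
projection onto the sum of the $U_\gamma$ with $(\gamma,\omega_j)<0$. Then
$\chi_j+\chi_j'=1$ if and only if $m_j$ is odd.

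\subsection{Weight multiplicity free modules}\label{sec.wmf}
By \cite[Theorem 4.6.3]{Ho}, the non-trivial self-dual weight multiplicity free
irreducible modules of simple Lie algebras are the following, up to automorphisms:
\begin{itemize}
\item[(a)] the natural modules of $\so(N)$ and $\spl(2r)$, the spin module of $\so(7)$,
and the 7-dimensional module of $G_2$;
\item[(b)] the modules in the table below.
\end{itemize}
Let $\oo(U)=\{a\in\End U:a'=-a\}$. Let $\oo_3(U)$ consist of those of its elements that
come from elements of degree $\le3$ of the enveloping algebra. In case (a), $\oo(U)$ is
$\s$, or the sum of $\s$ and the 7-dimensional module, so all eigenvalues of $\Delta$ on
it are at most $2h$. In case (b), $\oo_3(U)=\s\oplus M$, and $\Delta$ acts on $M$ by a
scalar $c>2h$:
\[
\begin{array}{l|l|l|l}
\s&U&M&c\\ \hline
\sel(2)&V(m),\ m\ge3&V(6)&24\\
\sel(2r),\ r\ge3&V(\omega_r)&V(\omega_3+\omega_{2r-3})&12(r-1)\\
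\so(N),\ N\ge9,\ N\not\equiv2\ (4)&V(\omega_r)&\text{image of }\Lambda^6\C^N&6(N-6)\\
\spl(6)&V(\omega_3)&V(2\omega_3)&18\\
E_7&V(\omega_7)&V(2\omega_7)&60
\end{array}
\]
Indeed, in the first three rows $\End U$ is the sum over $i\ge0$ of $V(2i)$, of
$V(\omega_i+\omega_{2r-i})$, or of the Clifford image of $\Lambda^{2i}\C^N$. The
involution acts on the $i$th term by $(-1)^i$, and degree $\le3$ gives the terms with
$i\le3$. In the last two rows $\oo(U)\simeq S^2U=\s\oplus V(2\mu)$. For $\so(16)$ we
also have $\oo(U)=\s\oplus M$, as $8128=120+8008$.

\section{Socle factors of faithful uniserial $\g$-modules of length 3}

Call $T\in\E$ \emph{admissible} if its image is irreducible and $T+T'=1$. This makes
sense for orthogonal as well as symplectic $U$.

\begin{prop}\label{prop.T}
A faithful uniserial $\g$-module of length 3 has socle factors $A,B,A$. The isomorphism
classes with these factors correspond bijectively to the admissible $T\in\E$ with image
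isomorphic to $B$.
\end{prop}

\begin{proof}
The map $z:A_0\to A_2$ is an isomorphism, which we use to identify both modules with
$A$. The component $U\to\End A$ of the action from $A_0$ to $A_2$ vanishes, since $\mu$
is not in the root lattice. So the module amounts to non-zero homomorphisms $X_1,X_2$
such that
\begin{equation}\label{eq.heis}
X_2(u)X_1(v)-X_2(v)X_1(u)=\langle u,v\rangle1_A .
\end{equation}
Define $T=\sum a_i\otimes b_i\in\E$ by $X_2(u)X_1(v)=\sum\langle u,a_iv\rangle b_i$.
Then $T$ is the surjection $X_1:U\otimes A\to B$ followed by the injection
$B\to U\otimes A$ obtained from $X_2$ and the form. Equation \eqref{eq.heis} says
$T+T'=1$. By Schur's lemma $T$ depends only on the isomorphism class. Conversely,
factoring $T$ through its image recovers $X_1$ and $X_2$ up to an automorphism of $B$.
\end{proof}

\begin{lemma}\label{lem.key}
Let $T$ be admissible, and let $\Omega T=\theta T$ for the simple ideal $\s_i$. Then
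\begin{gather}
\Delta T+4\theta T=2\theta+2\Omega,\label{eq.key}\\
\theta^2+\tfrac h2\theta=C(\mu)C(\lambda)/\dim\s_i .\label{eq.trace}
\end{gather}
\end{lemma}

\begin{proof}
Put $p_a=x_a\otimes1$ and $q_a=1\otimes x_a$, and let $S\in\E$. Then
$\Omega S+(\Omega S')'=\sum q_a[p_a,S]$. As $\Omega$ is central, this also equals
$S\Omega+(S'\Omega)'=-\sum[p_a,S]q_a$. Averaging and using $[q_a,S]=-[p_a,S]$ gives
\[
\Omega S+(\Omega S')'=-\tfrac12\Delta S .
\]
For $S=T$ this is \eqref{eq.key}. For $S=\Omega$ it shows that the traceless operator
\[
Q=\Omega^2+\tfrac h2\Omega-C(\mu)C(\lambda)/\dim\s_i
\]
satisfies $Q'=Q$. Hence $2\tr(QT)=\tr(Q(T+T'))=0$. Since
$\tr T=\frac12\dim(U\otimes A)$, equation \eqref{eq.trace} follows.
\end{proof}

\begin{prop}\label{prop.simple}
If $A=\C$, the only admissible operator is $\frac12$. If $A\ne\C$ and an admissible
operator exists, then only one ideal $\s_i$ acts non-trivially on $A$. The admissible
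operators on $U\otimes A$ are then those on $U_i\otimes A$, tensored with the identity.
\end{prop}

\begin{proof}
Suppose that $\s_1$ and $\s_2$ both act non-trivially on $A$. Apply $\Delta_2+4\theta_2$
to equation \eqref{eq.key} for $\s_1$, and vice versa. This gives
$\theta_2(\theta_1+\Omega_1)=\theta_1(\theta_2+\Omega_2)$. As $\Omega_1$ and $\Omega_2$
are linearly independent, $\theta_1=0$, against \eqref{eq.trace}. The other assertions
follow from Schur's lemma.
\end{proof}

From here through Theorem \ref{thm.exist}, $\s$ is simple, $U=V(\mu)$ is self-dual, and
$\lambda,\mu\ne0$. Since $\Omega$ is traceless and non-zero, $U\otimes A$ is reducible.
Call an admissible operator \emph{exceptional} if $U\otimes A$ has at least three
constituents.

\begin{prop}\label{prop.exc}
If $U\otimes A$ has two constituents, each is the image of exactly one admissible
operator. If $T$ is exceptional, then $-4\theta$ is an eigenvalue of $\Delta$ on
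$\oo_3(U)$, it is greater than $2h$, and \eqref{eq.bound} holds.
\end{prop}

\begin{proof}
In the first case $\E$ has the basis $1,\Omega$. Each of the two projections is
$a+b\Omega$, with $a\ne0$ by taking traces. Its only admissible multiple is obtained by
dividing by $2a$.

Let $T$ be exceptional. By (P2), $\Omega$ has at least three eigenvalues, so $Q\ne0$.
As $Q$ is diagonalizable with real eigenvalues, $\tr Q^2\ne0$. By \eqref{eq.trace},
$h+2\theta\ne0$. Put $R=T-\frac12-\Omega/(h+2\theta)$. Lemma \ref{lem.key} gives
\[
R'=-R,\qquad \Delta R=-4\theta R,\qquad (\Omega-\theta)R=-Q/(h+2\theta).
\]
So $R$ has non-zero trace pairing with $(\Omega-\theta)Q$, which is a cubic polynomial
in $\Omega$. Hence $-4\theta$ is an eigenvalue of $\Delta$ on $\oo_3(U)$. If
$\tilde\alpha$ is the highest root, it follows that
$0\le-4\theta\le C(3\tilde\alpha)=6h+12$. Now \eqref{eq.trace} yields both
$-4\theta>2h$ and \eqref{eq.bound}.
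\end{proof}

\begin{theorem}\label{thm.list}
Let $U$ be weight multiplicity free. An admissible operator is determined by the highest
weight $\nu$ of its image. The module $U\otimes A$ has two constituents exactly in the
cases {\rm(A)}. If $T$ is exceptional, then $(\mu,\lambda,\nu)$ is in {\rm(B)}.
\end{theorem}

\begin{proof}
By (P1), $U\otimes A$ is multiplicity free. So an admissible $T$ is a multiple of the
projection onto its image. Its trace fixes the multiple, which is positive.

Let $\mu$ be minuscule. By (P1), the constituents correspond to the weights $\gamma$
with $\lambda+\gamma$ dominant. Each $j$ in the support of $\lambda$ contributes at
least $m_j$ such weights whose only negative fundamental coordinate is the $j$th, one
for each lower value of the coefficient of $\alpha_j$. So two constituents force
$\lambda=k\omega_j$ with $m_j=1$. These are the minuscule entries of (A), and each has
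two constituents. In general the number of constituents does not decrease when a
dominant weight is added to $\lambda$. For the non-minuscule modules of $\so(2r+1)$,
$\spl(6)$ and $G_2$, (P1) gives two constituents for the weight listed in (A), if there
is one, and at least three for its double and for every other fundamental weight. For
$\sel(2)$ use the Clebsch--Gordan formula.

Now let $T$ be exceptional. By Proposition \ref{prop.exc}, $U$ is in the table of
\S\ref{sec.wmf} and $\theta=-c/4$. For $\sel(2)$, equation \eqref{eq.trace} reads
$m(m+2)a(a+2)=360$ with $m,a\ge2$. So $\{m,a\}=\{3,4\}$, and $\nu=3$ by
\eqref{eq.theta}. We turn to the other algebras and put $\beta=\nu-\lambda$.

\medskip\noindent{\sc Step 1.} \emph{If $(\beta,\omega_j)<0$, then $m_j$ is odd,
$\lambda=k\omega_j$ for some $k$, and $\beta$ is the greatest weight in the image of
$\chi_j$.}

View $\sigma=\sigma_T$ as a function on weights. It vanishes at $\gamma$ unless
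$\gamma\le\beta$, and $\sigma(\gamma)+\sigma(-\gamma)=1$. So $\sigma=\chi_j$, which
gives the claims on $m_j$ and $\beta$. Taking symbols in \eqref{eq.key} shows that
$H_\lambda$ commutes with $e_{\alpha_i}$ for $i\ne j$, as $\chi_j$ does. Hence
$\lambda=k\omega_j$.

\medskip\noindent{\sc Step 2.} \emph{The algebras $\spl(6)$ and $E_7$.}

Here $c=C(2\mu)=2C(\mu)+2|\mu|^2$, so $C(\nu)=C(\lambda)-|\mu|^2<C(\lambda)$. Thus
$(\beta,\omega_j)<0$ for some $j$. The $m_j$ are $(2,4,3)$ and $(2,3,4,6,5,4,3)$. So
$j=3$ for $\spl(6)$ and $j\in\{2,5,7\}$ for $E_7$.

\medskip\noindent{\sc Step 3.} \emph{If $V(\lambda+\gamma)$ is a constituent and
$\gamma\ne\beta$, then $\gamma-\beta$ is a root, unless $\gamma=\mu$ and
$\theta=-(\lambda,\mu)$.}

Using a compact form, we may assume that the $x_a$ act as Hermitian operators and that
$T$ is positive semidefinite. Equation \eqref{eq.key} can be written
\[
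\sum p_aTp_a=(C(\mu)+2\theta)T-\theta-\Omega .
\]
As $\theta<0$, we have $\beta\ne\mu$. The left side is positive semidefinite, so
$-\theta-(\lambda,\mu)\ge0$. By (P2), the right side is then non-zero on
$V(\lambda+\gamma)$, with the stated exception. The image of the left side lies in a
quotient of $\s\otimes V(\nu)$, and the claim follows from (P1).

In the two remaining cases $\mu=\omega_r$ is minuscule. Let $\eta$ be the sum of the
simple roots on a shortest path from the node $r$ to the support of $\lambda$. Then
$\mu-\eta$ is a weight and $\lambda+\mu-\eta$ is dominant. Hence
\begin{equation}\label{eq.two}
\mu-\beta=\eta+\alpha,\qquad\text{with $\alpha$ a root or $0$}.
\end{equation}
Moreover, by \eqref{eq.theta},
\begin{equation}\label{eq.height}
c/4=(\rho,\mu-\beta)-(\lambda,\beta).
\end{equation}

\medskip\noindent{\sc Step 4.} \emph{The algebra $\sel(2r)$.}

Suppose $(\beta,\omega_j)\ge0$ for all $j$. As $m_1=m_{2r-1}=1$, the weight $\mu-\beta$
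involves neither end node. By \eqref{eq.two} its height is at most $(r-1)+(2r-3)$ if
$\alpha>0$, and at most $r$ otherwise. Both numbers are less than $c/4=3r-3$, against
\eqref{eq.height}. So Step 1 applies to some $j$. The coefficient of $\alpha_j$ in
$\mu-\beta$ is $(m_j+1)/2$, and it is at most 2 by \eqref{eq.two}. Since $m_j=1$ gives
two constituents, $m_j=3$. Thus $j=3$, up to the diagram automorphism.

\medskip\noindent{\sc Step 5.} \emph{The algebra $\so(N)$.}

Write $\mu-\beta=\epsilon_{i_1}+\epsilon_{i_2}+\cdots$ with $i_1<i_2<\cdots$. Then
$(\rho,\mu-\beta)=\sum_s(N/2-i_s)$. For odd $N$, the root $\eta$ is some $\epsilon_i$.
For even $N$, it is $\epsilon_i+\epsilon_r$ or $\epsilon_{r-2}+\epsilon_{r-1}$.

Suppose $(\beta,\omega_j)\ge0$ for all $j$, so that $i_s\ge2s$. If the sum has at most
three non-zero terms, it is at most $\max(N/2-2,\,N-6,\,3N/2-12)$. Otherwise, by
\eqref{eq.two}, $N$ is even and the indices are $i_1,i_2,r-2,r-1$. Then $r-1\ge8$ and the
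sum is at most $N-3$. In both cases it is less than $c/4=3N/2-9$, against
\eqref{eq.height}. So Step 1 applies to some $j$, and again $m_j\ne1$.

We have $m_j=j$, except that $m_{r-1}=r/2-1$ and $m_r=r/2$ for even $N$. By
\eqref{eq.two}, $(m_j+1)/2$ is at most 2 at these two nodes and at most 3 elsewhere. So
$j=3$, or $j=5$, or $(N,j)$ is $(12,6)$ or $(16,7)$.

If $j=5$, then $\lambda=t(\epsilon_1+\dots+\epsilon_5)$ and
$\mu-\beta=\epsilon_3+\epsilon_4+\epsilon_5$, with $\epsilon_r$ added for even $N$.
Equation \eqref{eq.height} gives $t=6$. As $\mu-\beta$ is not a root, Step 3 gives
$3N/2-9=(\lambda,\mu)=15$. So $N=16$.

\medskip
We have found the nodes $j$ of rows 3 to 11 of (B). In each row, the greatest weight
$\beta$ in the image of $\chi_j$ is the listed difference $\nu-\lambda$. (For $E_7$ and
$j=2,5,7$, it is the highest weight of the middle layer of dimension $21,15,27$, which
is irreducible under the Levi subalgebra.) We have $|\beta|=|\mu|$ and
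$(\beta,\omega_j)=-\frac12$, and the values of $(\rho,\mu-\beta)$ are, in order,
\[
2r-2,\quad N-5,\quad6,\quad12,\quad10,\quad3,\quad12,\quad13,\quad10 .
\]
So $\theta(k\omega_j,\beta)=-c/4$ has the unique solution $k=c/2-2(\rho,\mu-\beta)$,
which is the listed one.
\end{proof}

\section{Construction of the exceptional $\g$-modules of length 3}

\begin{theorem}\label{thm.exist}
For each row of {\rm(B)} there is an admissible operator on $V(\mu)\otimes V(\lambda)$
with image $V(\nu)$.
\end{theorem}

\begin{proof}
Leave row 2 aside for the moment. Put $\lambda=k\omega_j$, $\beta=\nu-\lambda$,
$\theta=-c/4$ and $\chi=\chi_j$. As noted above, $\beta$ is the greatest weight in the
image of $\chi$, and $k$ is the unique solution of $\theta(k\omega_j,\beta)=\theta$.
This is true in row 1 as well.

We have $\chi-\frac12\in\s\oplus M$. For $E_7$ and $\so(16)$ this holds because
$\s\oplus M=\oo(U)$. In the other rows $m_j=3$, so $H_{\omega_j}$ has four eigenvalues
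and $\chi$ is a cubic polynomial in it. The component of $\chi-\frac12$ in $\s$ has
weight zero and commutes with $e_{\alpha_i}$ for $i\ne j$. So it is a multiple of
$H_{\omega_j}$, and
\[
\Delta\chi+4\theta\chi=2\theta+2H_{t\omega_j}\qquad\text{for some }t\in\C .
\]
Now $\Delta\chi=2\sum_{\alpha>0}[f_\alpha,[e_\alpha,\chi]]$. On the image of $\chi$ we
have $[e_\alpha,\chi]f_\alpha=0$, so there
$L_{t\omega_j}\chi=H_{t\omega_j}-\frac12\Delta\chi=\theta$. On the kernel of $\chi$ we
have $[e_\alpha,\chi]=0$. Hence $L_{t\omega_j}\chi=\theta\chi$. Evaluating at $\beta$
gives $t=k$.

By (P1), $V(\nu)$ occurs in $U\otimes A$. Let $P$ be the projection onto it, and put
$a=\sigma_P(\beta)$. By \eqref{eq.L}, the operator $\sigma=\sigma_P-a\chi$ satisfies
$L_\lambda\sigma=\theta\sigma$, and it is supported on weights $\gamma<\beta$. For these
weights
\[
\theta-\theta(\lambda,\gamma)
=(\lambda+\rho,\beta-\gamma)+\tfrac12(|\beta|^2-|\gamma|^2)>0 ,
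\]
because $|\beta|=|\mu|$ in rows 3 to 11, and by inspection in row 1. So the support of
$\sigma$ has no maximal element, and $\sigma=0$. As symbols are injective, $a\ne0$ and
$P+P'=a$. Thus $P/a$ is admissible.

Finally, the projection $P$ of row 1 is self-adjoint for the product form on
$V(3)\otimes V(4)$. So its partial adjoints in the two factors agree, which gives row 2.
\end{proof}

\begin{remark}\label{rem.okubo}
On $\sel(3)$, let $x*y=\zeta xy+\bar\zeta yx-\frac13\tr(xy)$, where
$\zeta=(3\pm\sqrt{-3})/6$. This product of Okubo \cite{Ok} satisfies
$(x*y)*x=\frac16\tr(x^2)y$. So the maps $X_1(u)a=u*a$ and $X_2(u)b=b*u$ define an
admissible operator on $\sel(3)\otimes\sel(3)$, for the form $\frac13\tr(xy)$. The two
signs give operators with different kernels. For $\s=\sel(3)\oplus\sel(2)$ and
$U=\sel(3)\otimes V(1)$, we obtain two non-isomorphic faithful uniserial modules with
the same socle factors.
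\end{remark}

\section{Non-existence results in length $\ge4$}

We return to the setting of the introduction. Let $V$ be a faithful uniserial
$\g$-module, with the notation of \S\ref{sec.rec}. Since $zV\subset V_2$, we have
$\ell\ge2$. Assume throughout this section that $\ell\ge3$. Let $\lambda_i$ be the
highest weight of $A_i$, and put $\beta_i=\lambda_i-\lambda_{i-1}$, which is a weight of
$U$. For $0<i<\ell$ define
\[
\psi_i(u,v)=v^*_{\lambda_{i+1}}\big(X_{i+1}(u)X_i(v)v_{\lambda_{i-1}}\big).
\]
This form vanishes on $U_{\gamma'}\times U_\gamma$ unless $\gamma\le\beta_i$. By (P3) it
is non-zero on $U_{\beta_{i+1}}\times U_{\beta_i}$.

\begin{lemma}\label{lem.chain}
Each product $X_{i+1}(u)X_i(v)$ is symmetric in $u$ and $v$. Moreover
$\beta_1\ge\dots\ge\beta_\ell$, $\lambda_\ell=\lambda_0$, and $\ell$ is even.
\end{lemma}

\begin{proof}
As $z$ acts as an endomorphism of a uniserial module, $zV=V_d$ for some
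$2\le d\le\ell$, and $z$ induces isomorphisms $A_i\to A_{i+d}$. Suppose $d=2$. Under
these identifications $X_3=X_1$. Besides \eqref{eq.heis} on $A_0$, we then have
$X_1(u)X_2(v)-X_1(v)X_2(u)=\langle u,v\rangle$ on $A_1$. Taking traces gives
$\dim A_0=-\dim A_1$, which is absurd.

So $d\ge3$, and the products are symmetric. The symmetry of $\psi_i$ gives
$\beta_{i+1}\le\beta_i$. Also $\beta_1+\dots+\beta_d=0$, so $d$ is even. If $d<\ell$,
then $\beta_{d+1}=\beta_1$, which forces $\beta_1=\dots=\beta_d=0$. But $0$ is not a
weight of $U$. Hence $d=\ell$.
\end{proof}

Some $U_i$ is symplectic, say $U_1$. From now on all weights are restricted to $\s_1$,
and $C$ and $\Omega$ refer to $\s_1$. Put $\eta_i=\beta_i-\beta_{i+1}\ge0$. The map
\[
F=X_\ell\cdots X_1:U^{\otimes\ell}\otimes A_0\to A_\ell
\]
is surjective and symmetric. Let $\Omega_{ab}$ denote $\Omega$ acting on the tensor
factors $a$ and $b$.

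\begin{lemma}\label{lem.w}
There is a number $w$, with $-C(\mu)/(\ell-1)\le w<0$, such that
$(X_{i+1}X_i)\Omega_{12}=wX_{i+1}X_i$ and
\begin{equation}\label{eq.w}
w=\tfrac12\big(C(\lambda_{i-1})+C(\lambda_{i+1})\big)-C(\lambda_i)
=(\beta_i,\beta_{i+1})-\big(\tfrac12(\lambda_{i-1}+\lambda_{i+1})+\rho,\ \eta_i\big)
\end{equation}
for $0<i<\ell$. In particular $\eta_i\ne0$.
\end{lemma}

\begin{proof}
Composing $X_{i+1}X_i:U\otimes U\otimes A_{i-1}\to A_{i+1}$ with $\Omega_{23}$
multiplies it by $\theta(\lambda_{i-1},\beta_i)$. By symmetry the same holds for
$\Omega_{13}$. Expanding the Casimir operator of the triple product shows that
$\Omega_{12}$ multiplies it by the middle expression in \eqref{eq.w}. That expression
expands to the last one. It does not depend on $i$, because $F$ is symmetric and
non-zero. Thus $C(\lambda_i)=C(\lambda_0)-wi(\ell-i)$.

Since $\ell\beta_1\ge\sum\beta_i=0$ and $\beta_1\ne0$, we have
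$C(\lambda_1)>C(\lambda_0)$, so $w<0$. Finally $\ell C(\mu)+\ell(\ell-1)w$ is a Casimir
eigenvalue on $U^{\otimes\ell}$, so it is non-negative.
\end{proof}

\begin{prop}\label{prop.wmf}
The module $U_1$ is not weight multiplicity free.
\end{prop}

\begin{proof}
Suppose it is. By (P1), each $X_i$ is the tensor product of a homomorphism for $\s_1$
and one for the other ideals. The products of consecutive first factors are symmetric or
skew-symmetric. We keep only these factors and write $U$ for $U_1$. Then $\psi_i$ is
symmetric or skew-symmetric, and $\psi_i\circ\Omega=w\psi_i$.

Put $\lambda=\lambda_{i-1}$. Apply $X_i\Omega=\theta(\lambda,\beta_i)X_i$ to
$v\otimes v_\lambda$, with $v\in U_\gamma$, and use $v^*_{\lambda_{i+1}}f_\alpha=0$. This
gives
\begin{equation}\label{eq.abrr}
\big(\theta(\lambda,\gamma)-\theta(\lambda,\beta_i)\big)\psi_i(u,v)
=\sum_{\alpha>0}\psi_i(f_\alpha u,e_\alpha v).
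\end{equation}
This is a form of the equation of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR},
derived as in \cite[\S8]{ES}. By \S\ref{sec.wmf} there are three cases.

\medskip\noindent{\sc Case 1.} $\s_1=\sel(2)$.
As $\beta_1>\beta_2>\beta_3>\beta_4$, there are non-zero vectors $u,v$ of weights
$\beta_2+2$ and $\beta_3-2$. For $i=2$, the left side of \eqref{eq.abrr} vanishes and
the right side does not.

\medskip\noindent{\sc Case 2.} $\s_1=\spl(6)$ and $\mu=\omega_3$.
Rescale the form so that the $\epsilon_j$ are orthonormal. The weights are
$(\pm1,\pm1,\pm1)$ and $\pm\epsilon_j$, with $\rho=(3,2,1)$ and $C(\mu)=15$. The
constituents of $U\otimes U$ have highest weights $2\omega_3,2\omega_2,2\omega_1,0$, and
$\Omega$ acts on them by $3,-1,-7,-15$. So $w=-1$, and \eqref{eq.w} becomes
\begin{equation}\label{eq.sp6}
\big(\tfrac12(\lambda_{i-1}+\lambda_{i+1})+\rho,\ \eta_i\big)
=(\beta_i,\beta_{i+1})+1\le2 .
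\end{equation}
For some $i$, the sum of the coordinates is positive for $\beta_i$ and negative for
$\beta_{i+1}$. Then $\eta_i\ge2\epsilon_3$. By \eqref{eq.sp6}, $\eta_i=2\epsilon_3$,
$\beta_i=(\pm1,\mp1,1)$, and the third coordinates of $\lambda_{i\pm1}$ vanish. The
numerical conditions are preserved on reversing the sequence
$\lambda_0,\dots,\lambda_\ell$, so we may assume $\beta_{i+1}=(1,-1,-1)$.

Now $\beta_1,\dots,\beta_{i+1}$ all have first coordinate 1. Hence $\ell\ge i+2$ and
$(\lambda_{i+1},\epsilon_1-\epsilon_3)>0$. The weight $\beta_{i+2}<\beta_{i+1}$ has
third coordinate $\ge0$, and $(\beta_{i+1},\beta_{i+2})\ge0$ by \eqref{eq.sp6}. So
$\beta_{i+2}=-\epsilon_2$ and $\eta_{i+1}=\epsilon_1-\epsilon_3$. This violates
\eqref{eq.sp6} for $i+1$.

\medskip\noindent{\sc Case 3.} $\mu$ is minuscule.
Fix $i$ and put $\xi=\beta_i+\beta_{i+1}$. Let $O$ be the set of weights $\gamma$ for
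which $\xi-\gamma$ is a weight, and let $\Psi$ be the set of roots orthogonal to $\xi$.
Distinct $\gamma,\gamma'\in O$ lie in no common closed chamber, so some root satisfies
$(\alpha,\gamma)<0<(\alpha,\gamma')$. As $\mu$ is minuscule, any such root has
$0\le(\alpha,\xi)\le0$. Its reflection therefore preserves $O$, and it moves $\gamma$
closer to $\gamma'$. So $O$ is a single orbit of the Weyl group of $\Psi$.

It follows that $\bigoplus_{\gamma\in O}U_\gamma$ is an irreducible self-dual module for
the semisimple subalgebra with roots $\Psi$. Choose bases $y_\gamma\in U_\gamma$ and
$u_\gamma\in U_{\xi-\gamma}$ that are dual for its invariant form. For any root
$\alpha$, with $e_{-\alpha}=f_\alpha$, we have
\[
e_{-\alpha}u_\gamma\otimes e_\alpha y_\gamma
=-\tfrac12|\alpha|^2\,u_{\gamma+\alpha}\otimes y_{\gamma+\alpha},
\]
where the right side is zero if $\gamma+\alpha\notin O$. Put
$s_\gamma=\psi_i(u_\gamma,y_\gamma)$, scaled so that $s_{\beta_i}=1$, and $s_\gamma=0$
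outside $O$. Equation \eqref{eq.abrr} and $\psi_i\circ\Omega=w\psi_i$ become
\begin{align*}
(\lambda+\rho,\beta_i-\gamma)s_\gamma
 &=\sum_{\alpha>0}\tfrac12|\alpha|^2s_{\gamma+\alpha},\\
\big((\beta_i,\beta_{i+1})-w\big)s_\gamma
 &=\sum_{\alpha}\tfrac12|\alpha|^2s_{\gamma+\alpha}\qquad(\gamma\in O).
\end{align*}
Since $s_\gamma=0$ unless $\gamma\le\beta_i$, the first equation gives $s\ge0$ by
descending induction. By the second, $s$ is an eigenvector of an irreducible
non-negative matrix whose row sums all equal
\[
d_i=\sum_{(\alpha,\beta_i)>0>(\alpha,\beta_{i+1})}\tfrac12|\alpha|^2 .
\]
By the Perron--Frobenius theorem, $s$ is constant and $w=(\beta_i,\beta_{i+1})-d_i$. In
particular $\beta_i$ is the greatest element of $O$. So $\eta_i$ is a sum of simple
roots of $\Psi$, and
$(\rho,\eta_i)\ge(\rho_\Psi,\eta_i)=2(\rho_\Psi,\beta_i)=d_i$. Comparison with
\eqref{eq.w} gives
\begin{equation}\label{eq.face}
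(\lambda_{i-1},\eta_i)=0,\qquad(\rho,\eta_i)=d_i .
\end{equation}

Counting roots shows that $d_i=\phi(x)$, where $x=|\eta_i|^2/|2\mu|^2$ and $\phi$ is
given by
\[
\begin{array}{c|c|c|c|c|c}
\s_1&\spl(2r)&\sel(2r)&\so(2r+1)&\so(2r),\ r\text{ even}&E_7\\ \hline
x&1/2,\ 1&t/r&t/r&t/r,\ t\text{ even}&1/3,\ 2/3,\ 1\\
\phi(x)&1/2,\ r&t^2&t^2/2&t(t-1)/2&1,\ 10,\ 27
\end{array}
\]
with $t$ an integer, $1\le t\le r$. In each case $\phi$ is increasing,
$\phi(1)=2(\rho,\mu)$, and $\phi(x)>\frac x2\phi(1)$ for $x>\frac12$. Since
$w=(1-2x)|\mu|^2-\phi(x)$, the number $x$ does not depend on $i$. By \eqref{eq.face},
summation by parts and $\lambda_\ell=\lambda_0$,
\[
0\ge\sum_{i=1}^{\ell-1}(\lambda_{i-1}-\lambda_0,\eta_i)
=|\mu|^2+\sum_{i=1}^{\ell-1}(\beta_i,\beta_{i+1})
=|\mu|^2\big(\ell-2(\ell-1)x\big).
\]
So $(\ell-1)x\ge\ell/2$, and $x>\frac12$. Using \eqref{eq.face} again,
\[
\phi(1)\ge(\rho,\beta_1-\beta_\ell)=(\ell-1)\phi(x)>\tfrac\ell4\,\phi(1),
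\]
which contradicts $\ell\ge4$.
\end{proof}

\begin{prop}\label{prop.trivial}
The socle of $V$ is not the trivial module.
\end{prop}

\begin{proof}
Suppose $A_0=A_\ell=\C$. Then $A_1\simeq U\simeq A_{\ell-1}$, and $F$ is a symmetric
$\ell$-linear form. Put $l=\ell/2$, $B=A_l$ and $\pi=X_l\cdots X_1:U^{\otimes l}\to B$.
By symmetry, $F(t\otimes t')=b(\pi t,\pi t')$ for a non-zero invariant symmetric form
$b$ on $B$. So $B$ is orthogonal, and $l$ is even by the parity rule of
\S\ref{sec.rec}. As $U_1$ is symplectic, one of the following cases holds.

\medskip\noindent{\sc Case 1.} All $\s_1$-modules are self-dual.
Let $p_a$ be the action of $x_a$ on the first factor of $U^{\otimes l}$, and $q_a$ its
action on the product of the other factors. Consider the homomorphism
\[
D=\sum x_a\otimes\pi p_a:U^{\otimes l}\to\s_1\otimes B .
\]
The relation $F\Omega_{1,l+1}=wF$ says that $D$ pulls the product form back to
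$w\,b(\pi t,\pi t')$. So any constituent of the image of $D$ that is not isomorphic to
$B$ is isotropic. But such a constituent is self-dual and, by (P1), occurs only once in
$\s_1\otimes B$, so it is non-degenerate. Hence the image of $D$ is a sum of copies of
$B$, and $\Omega D=-hD$. Explicitly,
\[
\sum_{a,e}[x_e,x_a]\otimes\pi(p_e+q_e)p_a=-hD .
\]
The terms with $p_e$ already add up to $-hD$, so $\sum[x_e,x_a]\otimes\pi q_ep_a=0$.
Apply the contraction $x_a\otimes\varphi\mapsto\varphi p_a$ and use
$\sum_ax_a[x_e,x_a]=-hx_e$. We get $0=\pi\sum q_ep_e=(l-1)w\pi$, a contradiction.

\medskip\noindent{\sc Case 2.} $\s_1=\sel(N)$ with $N\equiv2\bmod4$.
Write weights in coordinates with sum zero. Let $Z$ be the central element of degree 3
of the enveloping algebra that acts on $V(\lambda)$ by $\sum_a(\lambda+\rho)_a^3$. The
maps $X_i$ make $\bigoplus A_i$ a module over $\s\ltimes U$, with $U$ abelian. In the
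enveloping algebra of $\s\ltimes U$ we have $(\ad u)^4Z=0$. Taking $u$ with
$F(u,\dots,u)\ne0$, we see that the value of $Z$ on $A_i$ is a polynomial in $i$ of
degree $\le3$. It vanishes at $i=0,1,\ell-1,\ell$, where $A_i$ is self-dual. So it
vanishes at $i=2$.

As $\lambda_2$ lies in the root lattice, $2(\lambda_2+\rho)$ and $2\rho$ both have odd
coordinates $y_a$ with $\sum y_a=\sum y_a^3=0$. For odd $y$, the number $(y^2-1)(y-3)$
is divisible by 16. So $\sum y_a^2\equiv N\bmod16$ for both vectors, and
$C(\lambda_2)\equiv0\bmod4$. On the other hand, the coordinates of $\mu$ are halves of
odd integers, so $2C(\mu)$ is odd. From $C(\lambda_i)=-wi(\ell-i)$ and
$\ell\equiv0\bmod4$ we get
\[
(\ell-1)C(\lambda_2)=2C(\mu)(\ell-2)\equiv2\bmod4 ,
\]
a contradiction.
\end{proof}

Since $U_1$ was any symplectic factor, Lemma \ref{lem.chain} and Propositions
\ref{prop.wmf} and \ref{prop.trivial} prove the following.

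\begin{theorem}\label{thm.long}
If a faithful uniserial $\g$-module has length different from 3, then its length is
odd, its first and last socle factors are isomorphic and non-trivial, and no symplectic
$U_i$ is weight multiplicity free. In particular, no such module exists when $U$ is
weight multiplicity free.\qed
\end{theorem}

\begin{remark}
The irreducibility of $U$ is needed. Let $\s=\sel(r)\oplus\sel(r)$ with $r\ge3$,
$W=\C^r\otimes\C^r$ and $U=W\oplus W^*$. Let $W$ act by multiplication on the
commutative algebra $\bigoplus_i\Lambda^i\C^r\otimes\Lambda^i\C^r$. Let $W^*$ send
degree 0 to degree $r-1$, which is a copy of $W^*$, and kill the other degrees. This is
a faithful uniserial $\g$-module of length $r+1$.
\end{remark}

\begin{thebibliography}{ABRR}

\bibitem[ABRR]{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy and Ph. Roche,
\emph{Universal solutions of quantum dynamical Yang--Baxter equations},
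Lett. Math. Phys. \textbf{44} (1998), 201--214.

\bibitem[Ca]{Ca} P. Casati, \emph{The classification of the cyclic
$\sel(n+1)\ltimes\C^{n+1}$-modules}, arXiv:1508.07203.

\bibitem[CGR]{CGR} L. Cagliero and I. G\'omez Rivera, \emph{Tensor products and
intertwining operators between two uniserial representations of the Galilean Lie algebra
$\sel(2)\ltimes\h_n$}, arXiv:2301.11383.

\bibitem[CGS]{CGS} L. Cagliero, L. Guti\'errez Frez and F. Szechtman,
\emph{Classification of finite dimensional uniserial representations of conformal
Galilei algebras}, arXiv:1606.06322.

\bibitem[CS]{CS} L. Cagliero and F. Szechtman, \emph{A new interpretation of the
Racah--Wigner $6j$-symbol and the classification of uniserial
$\sel(2)\ltimes V(m)$-modules}, arXiv:1202.0066.

\bibitem[ES]{ES} P. Etingof and O. Schiffmann, \emph{Lectures on the dynamical
Yang--Baxter equations}, arXiv:math/9908064.

\bibitem[Ho]{Ho} R. Howe, \emph{Perspectives on invariant theory: Schur duality,
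multiplicity-free actions and beyond}, Israel Math. Conf. Proc. \textbf{8} (1995),
1--182.

\bibitem[Ok]{Ok} S. Okubo, \emph{Pseudo-quaternion and pseudo-octonion algebras},
Hadronic J. \textbf{1} (1978), 1250--1278.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. \textbf{85} (1967), 383--429.

\end{thebibliography}

\end{document}
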